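\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\wgd}{w.gl.dim}
\DeclareMathOperator{\gld}{gl.dim}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\im}{im}
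\newcommand{\id}{\mathrm{id}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\Ainf}{\mathbf A_{\mathrm{inf}}}
\numberwithin{equation}{section}
\title{The weak global dimensions of power series\\ and Witt vector rings over valuation domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the Witt vector ring of every perfect valuation domain has weak global dimension at most four, and that Fontaine's ring $\Ainf=W(\mathcal O_{\mathbb C_p^\flat})$ has weak global dimension exactly three. For an arbitrary valuation domain $V$, the weak global dimension of $V[[x]]$ is at most four if every countably generated nonmaximal prime of $V$ is idempotent, and is infinite otherwise. Coherence is not assumed. The proof factors certain convergent series through two fixed maps, and then transfers flat dimension from a quotient ring by embedding a highest Tor into that of a localization. It also gives $W(\m)\otimes_{W(V)}W(\m)\cong W(\m)$, answering a question of Kedlaya. A two-generated ideal over a valuation domain of rank two attains the bound four.
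\end{abstract}

\section{Introduction}

The weak global dimension of a commutative ring $R$ is
\[
 \wgd(R)=\sup\{\fd_R N:N\text{ is an }R\text{-module}\}.
\]
Adjoining a polynomial variable raises it by one. J\o ndrup and Small \cite{JS} proved the analogous formula
\begin{equation}\label{eq:JS}
 \wgd(R[[x]])=\wgd(R)+1
\end{equation}
under the hypothesis that $R[[x]]$ is coherent. We refer to \cite{FS,GlazBook,Weibel} for valuation domains, coherence, and the homological algebra used below.

The coherence hypothesis usually fails already for a valuation domain $V$. The same difficulty occurs in mixed characteristic, where $V[[x]]$ is replaced by the Witt vector ring $W(V)$ of a perfect valuation domain. The basic example is the ring $\Ainf=W(\mathcal O_{\mathbb C_p^\flat})$ of integral $p$-adic Hodge theory \cite{BMS}. It is often compared with a two-dimensional regular local ring, although Lang and Ludwig \cite{LL} showed that its Krull dimension is infinite. We consider the problem of deciding when these rings have finite weak global dimension.

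J\o ndrup and Small \cite{JS} and Anderson and Watkins \cite{AW} showed that $V[[x]]$ is not coherent unless the value group is $0$, $\mathbb Z$, or $\mathbb R$. Kedlaya proved the Witt vector analogue in \cite{Kedlaya}. Wang \cite{Wang} settled the case of value group $\mathbb R$ in terms of spherical completeness. The failure of \eqref{eq:JS} for valuation domains is the subject of Jones \cite{Jones} and of Aouichaoui, Jones, and Wang \cite{AJW}, who also determine when $V[[x]]$ is coherent. Such a failure is the lower bound $\wgd(V[[x]])\geq3$. To our knowledge, no finite upper bound was known for any noncoherent ring $V[[x]]$ or $W(V)$. Our result decides finiteness in all cases and gives the optimal bound.

\begin{theorem}\label{thm:main}
Let $V$ be a valuation domain.
\begin{enumerate}
\item If every countably generated nonmaximal prime ideal of $V$ is idempotent, then $\wgd(V[[x]])\leq4$. Otherwise $\wgd(V[[x]])=\infty$.
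\item If $V$ is perfect of characteristic $p$, then $\wgd(W(V))\leq4$.
\item If $V$ has rank one, then each of these rings has weak global dimension two when it is coherent and three when it is not. In particular,
\[
 \wgd(\Ainf)=3.
\]
\item If $V$ has finite rank at least two, then the upper bounds in \textup{(i)} and \textup{(ii)} are equalities.
\end{enumerate}
\end{theorem}

In (iii) the new point is the upper bound; we claim no priority for the lower bound three for power series.

Write $A$ for either ring and $\pi$ for $x$ or $p$. The difficulty is to control a second syzygy $K$ of a finitely presented module. It is $\pi$-adically complete and $K/\pi K$ is flat over $V$, but Tor is computed with finite sums and not with convergent ones. For an idempotent prime $\q$ of $V$, let $M$ be the ideal of series with all coefficients in $\q$. We show that the relevant convergent sums can be rewritten as sums of two terms. For a suitable $\q$ this gives $\fd_A(MK)\leq1$. It also shows that $M\ot_AM\to M$ is bijective. Kedlaya \cite[Remark 1.4]{Kedlaya} asked whether this holds for $M=W(\m)$, with a view to almost ring theory over $\Ainf$.

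One then has to return from $A/M$ to $A$. The general change-of-rings inequality would lose two in flat dimension at each step of an induction. To avoid the loss we use the method by which Zhang \cite{Zhang}, building on Donadze and Thomas \cite{DT}, bounded the finitistic weak dimension of Gaussian rings. One fixes a single module of finite flat dimension, makes no assumption on the weak global dimension, and kills the highest Tor against that module by an embedding into a localization. Here this removes the one troublesome term of a change-of-rings spectral sequence.

Section~\ref{sec:prelim} fixes notation and introduces admissible modules. Section~\ref{sec:kernel} treats the ideal $M$, and Section~\ref{sec:transfer} contains the passage from $A/M$ to $A$. The induction is carried out in Section~\ref{sec:induction}. Section~\ref{sec:main} proves parts (i)--(iii) of the theorem, and Section~\ref{sec:example} proves part (iv).

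\section{Preliminaries}\label{sec:prelim}

Rings are commutative and unital, and fields count as valuation domains. The two settings are treated together. Either
\[
 A(V)=V[[x]],\qquad \pi=x,\qquad [a]=a,
\]
or $V$ is perfect of characteristic $p$, $A(V)=W(V)$, $\pi=p$, and $[a]$ is the Teichm\"uller representative. In the second setting $V/\q$ and $V_\q$ are again perfect for every prime $\q$.

The map $a\mapsto[a]$ is multiplicative. Every element of $A=A(V)$ has a unique expansion $\sum_{n\geq0}[a_n]\pi^n$, and homomorphisms of coefficient rings act coefficientwise. The ring $A$ is a $\pi$-adically complete local domain with $A/\pi A=V$. Each nonzero element is a power of $\pi$ times an element outside $\pi A$, so $A_{(\pi)}$ is a discrete valuation ring. It is contained in the complete discrete valuation ring $A(\Frac V)$.

\begin{center}
\begin{tabular}{@{}ll@{}}
\toprule
Symbol & Meaning\\
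\midrule
$V,\m,F$ & A valuation domain, its maximal ideal, its fraction field\\
$A,\ \ov K$ & $A(V)$, and $K/\pi K$ for an $A$-module $K$\\
$\q,L$ & A prime of $V$, and $\Frac(V/\q)$\\
$D,B$ & $A(V/\q)$ and $A(V_\q)$\\
$M$ & The kernel of $A\to D$\\
$T$ & The set $\{[a]:0\ne a\in\q\}$\\
\bottomrule
\end{tabular}
\end{center}
Since $\q=\q V_\q$, the ideal $M$ is also an ideal of $B$, and $B/M=A(L)$.

\subsection{Syzygies and highest Tor}

By a \emph{matrix kernel} we mean the kernel of a homomorphism between free modules of finite rank. A ring is coherent exactly when all matrix kernels are finitely generated. Every module is a filtered colimit of finitely presented ones. Hence, for $d\geq0$, one has $\wgd(R)\leq d+2$ exactly when all matrix kernels have flat dimension at most $d$.

\begin{lemma}[{\cite[Lemma 2.6]{Zhang}}]\label{lem:top}
Suppose $\fd_RK\leq n$. If $U\subseteq U'$ and $\Tor_n^R(K,U')=0$, then $\Tor_n^R(K,U)=0$.
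\end{lemma}
\begin{proof}
The kernel of $\Tor_n^R(K,U)\to\Tor_n^R(K,U')$ is a quotient of $\Tor_{n+1}^R(K,U'/U)=0$.
\end{proof}

\subsection{Ideals of valuation domains}

We use freely that the $V$-submodules of $F$ form a chain, that $F$ is an injective $V$-module, and that torsion-free $V$-modules are flat, and free if finitely generated.

\begin{lemma}\label{lem:valuation}
Let $\q$ be a nonzero prime of $V$.
\begin{enumerate}
\item If $\q=\q^2$, then for any $a_1,\ldots,a_k\in\q$ and $n\geq1$ there is $0\ne b\in\q$ such that $b^n$ divides every $a_i$.
\item If $a\in\q\setminus\q^2$, then $\q=aV_\q$.
\item If a submodule $I\subseteq F$ is not countably generated, then each countable subset of $I$ lies in $bV$ for some $b\in I$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the $a_i$ lie in $\q^n$, hence in the $n$th power of a nonzero finitely generated subideal of $\q$. That subideal is principal. For (ii), an element $c\in\q\setminus aV_\q$ would give $a\in c\,\q V_\q\subseteq\q^2$. For (iii), take $b\in I$ outside the submodule generated by the subset and use comparability.
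\end{proof}

\subsection{Admissible modules}

Topological terms refer to the $\pi$-adic topology, and ``complete'' includes ``separated.'' A quotient of a complete module by a closed submodule is complete. The completion of a module without $\pi$-torsion is complete, has no $\pi$-torsion, and has the same reduction modulo $\pi$.

\begin{definition}
An $A$-module $K$ is \emph{admissible} if it is complete, it has no $\pi$-torsion, and $\ov K$ is torsion-free over $V$. Its \emph{rank} is $\dim_F(F\ot_V\ov K)$.
\end{definition}

\begin{lemma}\label{lem:adm}
Let $\varphi:K\to K'$ be a homomorphism of admissible modules.
\begin{enumerate}
\item If $\ov\varphi$ is injective, then $\varphi^{-1}(\pi^nK')=\pi^nK$ for all $n$. Moreover $\varphi$ is injective, its image is closed, and its cokernel has no $\pi$-torsion. This applies to multiplication by any $f\in A\setminus\pi A$ on $K$. In particular $K$ is torsion-free.
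\item If $K''\subseteq K$ is closed and $K/K''$ has no $\pi$-torsion, then $K''$ is admissible and $\ov{K''}\to\ov K$ is injective. This applies to $\ker\varphi$. In particular matrix kernels are admissible of finite rank.
\item If $\ov\varphi$ is surjective, then so is $\varphi$, and $\ov{\ker\varphi}=\ker\ov\varphi$.
\item If $\ov K$ is finitely generated, then $K$ is free of finite rank.
\item $\Tor_i^A(K,N)=0$ for every $A_{(\pi)}$-module $N$ and every $i\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The equality in (i) follows by induction on $n$, cancelling $\pi$. It shows that $\varphi$ is injective and that a sequence in $K$ is Cauchy if its image is. Thus the image of $\varphi$ is closed. If $\pi y=\varphi(z)$, then $z=\pi z'$ and $y=\varphi(z')$.

In (ii) one has $K''\cap\pi^nK=\pi^nK''$, which gives both assertions. Surjectivity in (iii) follows by successive approximation. The resulting short exact sequence stays exact modulo $\pi$ because $K'$ has no $\pi$-torsion. For (iv), lift a basis of $\ov K$ and apply (i) and (iii). For (v), the module $K_{(\pi)}$ is torsion-free, hence flat, over the discrete valuation ring $A_{(\pi)}$.
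\end{proof}

\begin{lemma}\label{lem:flatB}
The $A$-module $B=A(V_\q)$ is admissible of rank one. It is flat if $\q=0$, if $\q=\m$, or if $V_\q$ is not a countably generated $V$-module.
\end{lemma}
\begin{proof}
The first assertion is clear from $\ov B=V_\q$. If $\q=0$, then $B$ is a torsion-free $A_{(\pi)}$-module. If $\q=\m$, then $B=A$. In the last case, Lemma~\ref{lem:valuation}(iii) gives a common denominator $s\notin\q$ for the coefficients of any element of $B$. Hence $B$ is the localization of $A$ at $\{[s]:s\in V\setminus\q\}$.
\end{proof}

\section{A two-term factorization and the idempotent kernel}\label{sec:kernel}

Call a sequence $(t_j)_{j\geq0}$ in $A$ \emph{sparse} if $t_{j+1}^3$ divides $t_j$ for every $j$. For such a sequence put
\[
 n_j=2^j-1,\qquad u_j=t_j\pi^{n_j},\qquad w_j=t_ju_j^2=t_j^3\pi^{2n_j}.
\]
Since $n_{j+1}=2n_j+1$, we have
\begin{equation}\label{eq:piw}
 \pi w_j=t_j^3\pi^{n_{j+1}}.
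\end{equation}
The next lemma separates even and odd indices. For finitely many monomials in two variables, the same separation is a known way to write down a two-generated reduction of a monomial ideal \cite{Crispin}.

\begin{lemma}[Two-term factorization]\label{lem:two}
Let $(t_j)$ be sparse, let $X$ and $Y$ be complete $A$-modules, and let $\lambda_j:X\to Y$ be homomorphisms with
\[
 t_jY\subseteq\lambda_j(X)+\pi^{n_{j+2}}Y\qquad(j\geq0).
\]
Put $\Lambda_0=\sum_{j\ \mathrm{even}}u_j\lambda_j$ and $\Lambda_1=\sum_{j\ \mathrm{odd}}u_j\lambda_j$. Then every sum $\sum_{j\geq0}w_jy_j$, with $y_j\in Y$, belongs to $\Lambda_0(X)+\Lambda_1(X)$.
\end{lemma}
\begin{proof}
Fix $j$, let $\varepsilon\in\{0,1\}$ be its parity, and write $t_jy_j=\lambda_j(z_j)+\pi^{n_{j+2}}y_j'$. Multiplying by $u_j^2$ gives
\[
 w_jy_j=\Lambda_\varepsilon(u_jz_j)
 -\sum_{\substack{i\equiv j\ (2)\\ i\leq j-2}}u_iu_j\lambda_i(z_j)
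 -u_j\sum_{\substack{i\equiv j\ (2)\\ i\geq j+2}}u_i\lambda_i(z_j)
 +u_j^2\pi^{n_{j+2}}y_j'.
\]
If $i\leq j-2$, then $t_{j-1}^3$ divides $t_i$ and $\pi^{n_j}$ divides $u_j$. By \eqref{eq:piw}, the first sum lies in $\pi w_{j-1}Y$; it is empty for $j\leq1$, and we set $w_{-1}=0$. The last two terms lie in $t_j\pi^{n_{j+2}}Y\subseteq\pi w_{j+1}Y$. Therefore
\begin{equation}\label{eq:tridiagonal}
 w_jy_j\in\Lambda_\varepsilon(u_jz_j)+\pi w_{j-1}Y+\pi w_{j+1}Y.
\end{equation}

Let $Z$ be the set of all sums $\sum w_jy_j$. As $u_j$ and $w_j$ tend to zero, we may add the relations \eqref{eq:tridiagonal} over all $j$ and obtain
\[
 Z\subseteq\Lambda_0(X)+\Lambda_1(X)+\pi Z.
\]
Starting from $\zeta_0\in Z$, write recursively $\zeta_k=\Lambda_0(a_k)+\Lambda_1(b_k)+\pi\zeta_{k+1}$ with $\zeta_{k+1}\in Z$. Then $\zeta_0=\Lambda_0(\sum\pi^ka_k)+\Lambda_1(\sum\pi^kb_k)$.
\end{proof}

For the rest of this section and throughout Section~\ref{sec:transfer}, the prime $\q$ is \emph{nonzero and idempotent}. The set $T$ is totally ordered by divisibility up to units. By Lemma~\ref{lem:valuation}(i), for every $n$, finitely many elements of $T$ are all divisible by the $n$th power of some element of $T$. The ideal $M$ is the closure of $\bigcup_{t\in T}tA$. It is admissible by Lemma~\ref{lem:adm}(ii), and $\ov M=\q$.

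To a sparse sequence in $T$ we attach the two elements
\begin{equation}\label{eq:pair}
 f_0=\sum_{j\ \mathrm{even}}u_j,\qquad f_1=\sum_{j\ \mathrm{odd}}u_j
\end{equation}
of $M$. Note that $f_0\equiv t_0\not\equiv0$ modulo $\pi$. Lemma~\ref{lem:two}, with $X=Y=K$ and $\lambda_j=\id$, shows that
\begin{equation}\label{eq:scalar}
 \sum_jw_jy_j\in f_0K+f_1K\qquad(y_j\in K)
\end{equation}
for every complete module $K$. In particular $w_j\in(f_0,f_1)$. The sequence is called \emph{cofinal} if every element of $T$ is divisible by $t_j^3$ for some $j$.

\begin{proposition}\label{prop:closed}
Let $K$ be admissible.
\begin{enumerate}
\item Given finitely many elements in the closure of $MK$, there is a sparse sequence in $T$ such that each of them has the form $\sum w_jy_j$ with $y_j\in K$. If $\q$ is countably generated, the sequence can be taken cofinal.
\item $MK$ is closed, and $K/MK$ is an admissible $D$-module with reduction $\ov K/\q\ov K$.
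\item $M=M^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $C$ be the closure of $MK$. An element $y$ lies in $C$ exactly when, for each $n$, there is $t\in T$ with $y\in tK+\pi^nK$. If $\pi y=tz+\pi^{n+1}z'$, then $z\in\pi K$ by Lemma~\ref{lem:adm}(i), and so $y\in tK+\pi^nK$. Thus $K/C$ has no $\pi$-torsion.

Consequently any $y\in C$ can be written $y=s_0z_0+\pi y'$ with $s_0\in T$, $z_0\in K$, and $y'\in C$. Iteration gives
\[
 y=\sum_{n\geq0}s_n\pi^nz_n,\qquad s_n\in T,\quad z_n\in K.
\]
Take such an expansion for each of the given elements. Choose $t_j\in T$ recursively so that $t_j^3$ divides $t_{j-1}$, if $j\geq1$, and divides all the $s_n$ with $2n_j\leq n<2n_{j+1}$. If $\q$ has nonzero generators $a_0,a_1,\ldots$, require also that $t_j^3$ divide $[a_j]$. Grouping the terms in these intervals proves (i).

Now \eqref{eq:scalar} gives $C=MK$. Hence $K/MK$ is complete without $\pi$-torsion. Its reduction $\ov K/\q\ov K$ is flat over $V/\q$, which proves (ii). For $K=M$ we find that $M^2$ is closed. It contains $T$, so it equals $M$.
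\end{proof}

\begin{proposition}\label{prop:M}
The following assertions hold.
\begin{enumerate}
\item $\fd_AM\leq1$ and $\fd_AD\leq2$.
\item For admissible $K$, one has $M\ot_AK\cong MK$ by multiplication, and $\Tor_i^A(M,K)=0$ for $i\geq1$.
\item If $MN=0$, then $\Tor_i^A(M,N)=0$ for all $i\geq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first show that $M\ot_AK\to K$ is injective for admissible $K$. If $\q$ is not countably generated, then $M=\bigcup_{t\in T}tA$ by Lemma~\ref{lem:valuation}(iii). In that case injectivity holds because $K$ is torsion-free.

Suppose that $\q$ is countably generated, and let $\xi$ be in the kernel. By Proposition~\ref{prop:closed}(i) for the module $A$, and by \eqref{eq:scalar}, there is a cofinal sparse sequence for which
\[
 \xi=f_0\ot a+f_1\ot b,\qquad a,b\in K,\quad f_0a+f_1b=0.
\]
Since $w_j\in(f_0,f_1)$, we have $w_jb\in f_0K$ for all $j$. By Lemma~\ref{lem:adm}(i), the module $K/f_0K$ has no $\pi$-torsion and $f_0K$ is closed. The first fact gives $t_j^3b\in f_0K$. The second, together with cofinality, gives $Mb\subseteq f_0K$. We can therefore define a homomorphism $c:M\to K$ by $f_0c(g)=gb$. It satisfies $c(f_0)=b$ and $c(f_1)=-a$, so
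\[
 \xi=(1\ot c)(f_1\ot f_0-f_0\ot f_1).
\]
For $g,g',h\in M$, we have in $M\ot_AM$
\[
 gg'\ot h=g\ot g'h=gh\ot g'=h\ot gg'.
\]
Since $M=M^2$, it follows that $f_1\ot f_0=f_0\ot f_1$. Thus $\xi=0$.

We have proved $\Tor_1^A(D,K)=0$ for all admissible $K$. Applied to matrix kernels, this gives $\Tor_3^A(D,N)=0$ for all finitely presented $N$, and (i) follows. An admissible $K$ embeds into the flat module $\Frac(A)\ot_AK$. Lemma~\ref{lem:top}, applied to the fixed module $D$, now gives $\Tor_2^A(D,K)=0$. This completes (ii).

By (ii) and $M=M^2$, the groups $\Tor_i^A(D,M)$ vanish for all $i\geq0$. A free resolution of $M$ therefore becomes an exact complex of free modules after tensoring with $D$. This complex is concentrated in nonnegative degrees, so it is contractible. It stays exact after tensoring with any $D$-module, which is (iii).
\end{proof}

\begin{corollary}[Kedlaya's question]\label{cor:Kedlaya}
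For every perfect valuation domain $(V,\m)$ of characteristic $p$, multiplication
\[
 W(\m)\ot_{W(V)}W(\m)\longrightarrow W(\m)
\]
is an isomorphism. Every element of $W(\m)$ has the form $g_1h_1+g_2h_2$ with $g_i,h_i\in W(\m)$.
\end{corollary}
\begin{proof}
We may assume $\m\ne0$. Perfectness gives $\m=\m^2$. Apply Propositions~\ref{prop:closed} and \ref{prop:M} and \eqref{eq:scalar} with $\q=\m$ and $K=M$.
\end{proof}

One product does not always suffice, by an example of Scholze \cite[Example 1.5]{Kedlaya}. The last lemma of this section is needed only for lower bounds.

\begin{lemma}\label{lem:dual}
If $f_0,f_1$ come from a cofinal sparse sequence in $T$, then
\[
 \{c\in\Frac(A):cf_0\in A,\ cf_1\in A\}=B.
\]
\end{lemma}
\begin{proof}
The inclusion $\supseteq$ follows from $MB=M$. Let $c$ belong to the left side. Since $f_0$ is a unit of $A(F)$, we can write $c=\sum[c_n]\pi^n$ with $c_n\in F$. From $w_jc\in A$ for all $j$ we obtain $c_n\q\subseteq V$. Hence $c_n\q=c_n\q^2\subseteq\q$. If $c_n\notin V_\q$, then $c_n^{-1}\in\q$, giving $1\in\q$. Thus $c\in B$.
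\end{proof}

\section{Factoring through free modules and transfer of highest Tor}\label{sec:transfer}

We estimate separately the two outer terms of $0\to MK\to K\to K/MK\to0$.

\begin{definition}
An admissible module $K$ of finite rank $r$ is \emph{$\q$-almost free} if, for every $0\ne a\in\q$, some free submodule of $\ov K$ of rank $r$ contains $a\ov K$.
\end{definition}

This is a condition modulo $\pi$ only. We first propagate it modulo powers of $\pi$, by a lifting argument of the kind used in almost ring theory \cite{GR}.

\begin{lemma}\label{lem:approx}
Let $K$ be $\q$-almost free of rank $r$. For $t\in T$ and $n\geq1$ there are $\lambda:A^r\to K$ and $\mu:K\to A^r$ with $t\,\id_K-\lambda\mu\in\pi^n\End_A(K)$.
\end{lemma}
\begin{proof}
Let $s\in T$ and $k\geq1$. Choose $s'\in T$ whose $k$th power divides $s$. Let $\lambda:A^r\to K$ lift a basis of a free submodule of $\ov K$ containing $s'\ov K$. Then $s'K\subseteq\im\lambda+\pi K$, and therefore $sK\subseteq\im\lambda+\pi^kK$. By Lemma~\ref{lem:adm}(i), $\lambda$ is injective modulo $\pi^k$. Hence multiplication by $s$ factors as
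\begin{equation}\label{eq:modk}
 K/\pi^kK\xrightarrow{\ \mu_0\ }(A/\pi^kA)^r\xrightarrow{\ \lambda\ }K/\pi^kK.
\end{equation}

We claim that every map of the form $s\nu$, with $s\in T$ and $\nu:K\to A/\pi^kA$, lifts to a map $K\to A$. Write $s=s_1^2c$ with $s_1\in T$ and $c\in A$. By \eqref{eq:modk} for $s_1$ and $k+1$, the map $s_1\nu$ factors through a free $A/\pi^{k+1}A$-module. It therefore lifts to some $\nu':K\to A/\pi^{k+1}A$. Thus $s\nu$ lifts to $s_1(c\nu')$, which is again of the stated form. Repeating this step and taking the inverse limit proves the claim.

Finally write $t=s^2c$ with $s\in T$, and take \eqref{eq:modk} with $k=n$. By the claim, $sc\mu_0$ lifts to $\mu:K\to A^r$. The map $t\,\id_K-\lambda\mu$ has image in $\pi^nK$. It is divisible by $\pi^n$ because $K$ has no $\pi$-torsion.
\end{proof}

\begin{proposition}\label{prop:factor}
Let $K$ be $\q$-almost free of rank $r$. For every $g\in M$, multiplication by $g$ on $K$ factors through $A^{2r}$. Moreover $\fd_A(MK)\leq1$.
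\end{proposition}
\begin{proof}
If $Z$ is complete without $\pi$-torsion, then $\pi^n\Hom_A(K,Z)=\Hom_A(K,\pi^nZ)$, and pointwise limits show that $\Hom_A(K,Z)$ is complete. In particular
\[
 X=\Hom_A(K,A^r),\qquad Y=\End_A(K)
\]
are complete. By Proposition~\ref{prop:closed}(i), $g=\sum w_ja_j$ for a sparse sequence $(t_j)$ in $T$ and some $a_j\in A$. Lemma~\ref{lem:approx} supplies $\lambda_j$ and $\mu_j$ with $t_j\,\id_K-\lambda_j\mu_j\in\pi^{n_{j+2}}Y$. Hence
\[
 t_j\varphi\in\lambda_j\circ(\mu_j\varphi)+\pi^{n_{j+2}}Y\qquad(\varphi\in Y).
\]
Lemma~\ref{lem:two} thus applies to the maps $X\to Y$ given by composition with the $\lambda_j$. It yields $\nu_0,\nu_1\in X$ such that
\[
 g\,\id_K=\Bigl(\sum_{j\ \mathrm{even}}u_j\lambda_j\Bigr)\circ\nu_0+
 \Bigl(\sum_{j\ \mathrm{odd}}u_j\lambda_j\Bigr)\circ\nu_1.
\]
This is a factorization through $A^{2r}$.

It follows that $M$ annihilates $\Tor_j^A(K,N)$ for every module $N$ and every $j\geq1$. By Proposition~\ref{prop:M}(ii), $MK$ is the derived tensor product of $M$ and $K$. Associativity gives a spectral sequence
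\[
 E^2_{i,j}=\Tor_i^A\bigl(M,\Tor_j^A(K,N)\bigr)\ \Longrightarrow\ \Tor_{i+j}^A(MK,N).
\]
The terms with $j\geq1$ vanish by Proposition~\ref{prop:M}(iii), and those with $i\geq2$ vanish by Proposition~\ref{prop:M}(i). Thus $\Tor_2^A(MK,N)=0$.
\end{proof}

\begin{proposition}[Transfer without loss]\label{prop:transfer}
If $K'$ is an admissible $D$-module with $\fd_DK'\leq2$, then $\fd_AK'\leq2$.
\end{proposition}
\begin{proof}
For an $A$-module $N$, put $H_j=\Tor_j^A(D,N)$. Then
\[
 H_1\subseteq M\ot_AN,\qquad H_2\cong\Tor_1^A(M,N),\qquad H_3=0.
\]
Let $f\in A$ map to an element of $D\setminus\pi D$. Its image in $V$ lies outside $\q$, so it acts bijectively on $\ov M=\q$. By Lemma~\ref{lem:adm}(i) and (iii), $f$ acts bijectively on $M$, and hence on every $\Tor_i^A(M,N)$. Consequently $H_2$ is a $D_{(\pi)}$-module, and $H_1$ embeds into $D_{(\pi)}\ot_DH_1$.

Consider total degree three in the change-of-rings spectral sequence
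\[
 E^2_{i,j}=\Tor_i^D(K',H_j)\ \Longrightarrow\ \Tor_{i+j}^A(K',N).
\]
The terms $E^2_{3,0}$ and $E^2_{0,3}$ are zero. Lemma~\ref{lem:adm}(v), applied over $D$, gives $E^2_{1,2}=0$ and
\[
 \Tor_2^D(K',D_{(\pi)}\ot_DH_1)=0.
\]
Since $\fd_DK'\leq2$, Lemma~\ref{lem:top} carries this vanishing to the submodule $H_1$. Thus $E^2_{2,1}=0$ as well, and $\Tor_3^A(K',N)=0$.
\end{proof}

\section{Choosing a prime and induction on the rank}\label{sec:induction}

The prime $\q$ is now chosen according to the module. We use the primes customarily attached to rank-one modules over a valuation domain; see \cite{FS}.

\begin{lemma}\label{lem:prime}
Let $U$ be a torsion-free $V$-module of finite rank $r\geq1$ which has no surjection onto $F$. There is a nonzero prime $\q$ with the following properties.
\begin{enumerate}
\item For $0\ne a\in\q$, some free submodule of $U$ of rank $r$ contains $a^rU$.
\item The $V/\q$-module $U/\q U$ has rank at most $r$. If its rank is $r$, it surjects onto $L$.
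\item If $\q\ne\q^2$, then $U_\q$ is free over $V_\q$ and $U$ surjects onto $V_\q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify $F\ot_VU$ with $F^r$ and intersect $U$ with the coordinate flag. This gives $0=U_0\subset\cdots\subset U_r=U$. The $i$th coordinate identifies $U_i/U_{i-1}$ with a nonzero submodule $I_i$ of $F$, and $I_i\ne F$ by hypothesis. Put
\[
 \p_i=\{a\in V:aI_i\ne I_i\}.
\]
One has $abI_i=I_i$ exactly when $aI_i=I_i=bI_i$. Since principal ideals are comparable, it follows that $\p_i$ is a prime ideal. It is nonzero because $I_i$ is not divisible. Let $\q=\p_k$ be the smallest of these primes.

For $0\ne a\in\q$, choose $b_i\in I_i\setminus aI_i$. Then
\begin{equation}\label{eq:sandwich}
 aI_i\subseteq b_iV\subseteq I_i.
\end{equation}
Lift $b_i$ to $e_i\in U_i$. The $e_i$ are linearly independent, and $aU_i\subseteq Ve_i+U_{i-1}$. Hence $a^rU\subseteq\bigoplus Ve_i$, proving (i).

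Since the $I_i$ are flat, $U/\q U$ has a filtration with factors $I_i/\q I_i$. These are torsion-free uniserial $V/\q$-modules, so they have rank at most one. Elements outside $\q$ act bijectively on $I_k$, and therefore $I_k/\q I_k$ is zero or isomorphic to $L$. In the first case $U/\q U$ has rank less than $r$. In the second case a submodule of $U/\q U$ surjects onto $L$. That surjection extends to $U/\q U$ because $L$ is injective over $V/\q$. This proves (ii).

For (iii), write $\q=aV_\q$. By \eqref{eq:sandwich}, the module $(I_i)_\q$ lies between $b_iV_\q$ and $a^{-1}b_iV_\q$. The quotient of these two is a simple $V_\q$-module, so $(I_i)_\q$ equals one of them. Thus $U_\q$ is free. Also $I_k=(I_k)_\q\cong V_\q$, so the preceding paragraph gives a surjection $U\to L$. Extend it to $U_\q$ and lift it to a map $U_\q\to V_\q$. The image $I$ of $U$ satisfies $I+\q=V_\q$, and comparability forces $I=V_\q$.
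\end{proof}

\begin{lemma}[Removing a rank-one quotient]\label{lem:lift}
Let $K$ be admissible of finite rank $r$, and let $\q$ be any prime of $V$. If $\ov K_\q$ is free over $V_\q$ and $\ov K$ surjects onto $V_\q$, then there is an exact sequence
\[
 0\longrightarrow K'\longrightarrow K\longrightarrow A(V_\q)\longrightarrow0
\]
with $K'$ admissible of rank $r-1$.
\end{lemma}
\begin{proof}
Put $S=\{[s]:s\in V\setminus\q\}$. The map $S^{-1}A\to B=A(V_\q)$ is bijective modulo $\pi$, and hence modulo every power of $\pi$. The completion $\widehat K$ of $S^{-1}K$ is therefore an admissible $B$-module with reduction $\ov K_\q$. It is free by Lemma~\ref{lem:adm}(iv), applied over $B$. The given surjection extends to $\ov K_\q\to V_\q$, which then lifts to $\widehat K\to B$. Apply Lemma~\ref{lem:adm}(ii) and (iii) to the composite $K\to\widehat K\to B$.
\end{proof}

Consider the condition
\begin{equation}\tag{C}\label{eq:C}
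 \text{every countably generated nonmaximal prime of $V$ is idempotent.}
\end{equation}
It passes to $V/\q$. Indeed, $\q\subseteq aV$ whenever $a\notin\q$, so lifts of generators of a nonzero prime $\p/\q$ generate $\p$.

\begin{proposition}\label{prop:bound}
If $V$ satisfies \eqref{eq:C}, then every admissible $A$-module of finite rank has flat dimension at most two.
\end{proposition}
\begin{proof}
We use induction on the rank $r$, simultaneously for all $V$ satisfying \eqref{eq:C}. An admissible module of rank zero is zero. Let $K$ have rank $r\geq1$.

Suppose first that $\ov K$ surjects onto $F$. Lemma~\ref{lem:lift}, with $\q=0$, gives an admissible submodule of rank $r-1$ with quotient $A(F)$. This quotient is flat by Lemma~\ref{lem:flatB}, so $\fd_AK\leq2$. This case is now settled in rank $r$ for every $V$ satisfying \eqref{eq:C}.

Otherwise take the prime $\q$ of Lemma~\ref{lem:prime} for $U=\ov K$. If $\q\ne\q^2$, then $V_\q\cong\q$ by Lemma~\ref{lem:valuation}(ii). By \eqref{eq:C}, either $\q=\m$ or $V_\q$ is not countably generated. Hence $A(V_\q)$ is flat. Lemmas~\ref{lem:prime}(iii) and \ref{lem:lift} again reduce the assertion to rank $r-1$.

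Finally let $\q=\q^2$. Lemmas~\ref{lem:prime}(i) and \ref{lem:valuation}(i) show that $K$ is $\q$-almost free. Thus $\fd_A(MK)\leq1$ by Proposition~\ref{prop:factor}. By Proposition~\ref{prop:closed}(ii) and Lemma~\ref{lem:prime}(ii), the admissible $D$-module $K/MK$ either has rank less than $r$, or has rank $r$ and a reduction surjecting onto $L$. The induction hypothesis or the first case, applied to $V/\q$, gives $\fd_D(K/MK)\leq2$. Proposition~\ref{prop:transfer} then gives $\fd_A(K/MK)\leq2$, and so $\fd_AK\leq2$.
\end{proof}

\section{The main theorem and consequences}\label{sec:main}

The necessity of \eqref{eq:C} comes from a difference between two fraction fields. For power series, the next lemma is contained in a theorem of Gilmer \cite{Gilmer}.

\begin{lemma}\label{lem:fields}
If $V\ne F$ and $F$ is a countably generated $V$-module, then $\Frac A(V)\ne\Frac A(F)$.
\end{lemma}
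\begin{proof}
Choose nonzero nonunits $s_n\in V$ such that each nonzero element of $V$ divides $s_n$ for all large $n$. Put $c=\sum[s_n^{-n-2}]\pi^n\in A(F)$. Suppose $c\in\Frac(A)$. After cancelling powers of $\pi$, we have $fc\in A$ for some $f=[a]-\pi h$ with $0\ne a\in V$ and $h\in A$. Since $f$ divides $[a]^{n+1}-(\pi h)^{n+1}$ in $A$,
\[
 [a]^{n+1}c\in A+\pi^{n+1}A(F).
\]
Comparing $n$th coefficients gives $a^{n+1}s_n^{-n-2}\in V$. This is false when $a$ divides $s_n$.
\end{proof}

The following calculation is of the type made by Dobbs \cite{Dobbs} for $D+M$ constructions.

\begin{proposition}\label{prop:infinite}
If $V$ does not satisfy \eqref{eq:C}, then $\wgd(A)=\infty$.
\end{proposition}
\begin{proof}
Let $\q$ be nonmaximal, countably generated, and not idempotent. Write $\q=aV_\q$, so that $M=[a]B$. The module $L=V_\q/\q$ is countably generated over $V/\q$. By Lemma~\ref{lem:fields},
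\[
 \kappa=\Frac(D)\subsetneq\kappa'=\Frac A(L).
\]
Localize at the prime ideal $M$ of $A$. Put $R=A_M$ and $E=R\ot_AB$. The maximal ideal of $R$ is $\n=[a]E\cong E$, and $R/\n=\kappa$. Also $E/\n=\kappa'$, since $\pi$ has been inverted in the discrete valuation ring $A(L)$. There is thus an exact sequence
\[
 0\longrightarrow R\longrightarrow E\longrightarrow\kappa'/\kappa\longrightarrow0.
\]
As $\n E=\n$, the first map remains injective after tensoring with $\kappa$. For $i\geq1$ we obtain
\[
 \Tor_{i+1}^R(\kappa,\kappa)\cong\Tor_i^R(\n,\kappa)\cong\Tor_i^R(E,\kappa)
 \cong(\kappa'/\kappa)\ot_\kappa\Tor_i^R(\kappa,\kappa).
\]
Since $\Tor_1^R(\kappa,\kappa)\cong\n/\n^2\cong\kappa'$, all these groups are nonzero. Hence $\wgd(A)\geq\wgd(R)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)} and \textup{(ii)}]
Under \eqref{eq:C}, Lemma~\ref{lem:adm}(ii) and Proposition~\ref{prop:bound} bound the flat dimension of every matrix kernel by two. Thus $\wgd(A)\leq4$. Proposition~\ref{prop:infinite} covers the opposite case. In a perfect valuation domain each prime contains the $p$th roots of its elements and is therefore idempotent, so \eqref{eq:C} holds.
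\end{proof}

\subsection{Valuation domains of rank one}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
For $0\ne a\in\m$, the regular sequence $\pi,[a]$ shows that $\wgd(A)\geq2$. If $A$ is coherent, its matrix kernels are free by Lemma~\ref{lem:adm}(iv), and equality holds. This includes the case of a discrete valuation ring, for which $A$ is Noetherian. We may therefore assume $\m=\m^2$, and we take $\q=\m$.

Let $K\subseteq A^n$ be a matrix kernel. Then $\ov K\subseteq V^n$. A surjection $\ov K\to F$ would extend to $V^n$, which is impossible. Since $\m$ is the only nonzero prime, Lemmas~\ref{lem:prime}(i) and \ref{lem:valuation}(i) show that $K$ and all its admissible quotients are $\m$-almost free.

We first prove $\fd_AK\leq1$. Let $e_1,\ldots,e_d\in K$ lift a basis of the finite-dimensional space $\ov K/\m\ov K$, and let $\iota:A^d\to K$ be the resulting map. For $a,c_i\in V$,
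\[
 \sum c_i\ov e_i\in a\ov K\quad\Longrightarrow\quad c_1,\ldots,c_d\in aV.
\]
Otherwise a generator $c$ of $(c_1,\ldots,c_d)$ satisfies $a\in c\m$, and cancelling $c$ gives a nontrivial relation modulo $\m\ov K$. Thus $\ov\iota$ is injective with torsion-free cokernel. By Lemma~\ref{lem:adm}(i), there is an exact sequence
\[
 0\longrightarrow A^d\longrightarrow K\longrightarrow P\longrightarrow0
\]
with $P$ admissible. We have $\ov P=\m\ov P$, so $P=MP$ by Proposition~\ref{prop:closed}(ii). Proposition~\ref{prop:factor} gives $\fd_AP\leq1$. Hence $\fd_AK\leq1$, and $\wgd(A)\leq3$.

It remains to see that $\wgd(A)\leq2$ forces coherence. Suppose that $K$ is flat. Put $K^*=\Hom_A(K,A)$ and $Z=K\ot_AK^*$, and let $\theta:Z\to\End_A(K)$ be the natural map. By Proposition~\ref{prop:factor}, its image contains $M\,\id_K$. Fix $0\ne g\in M$ and write $g\,\id_K=\theta(\sum y_i\ot\mu_i)$. A check on elementary tensors gives
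\[
 gz=\sum y_i\ot\bigl(\mu_i\circ\theta(z)\bigr)\qquad(z\in Z).
\]
The module $Z$ is torsion-free, because $K$ is flat and $K^*$ is torsion-free. Hence $\theta$ is injective.

In rank one, $\m$ is countably generated. Take $f_0,f_1$ from a cofinal sparse sequence. Lemma~\ref{lem:dual}, with $B=A$, says that $f_1$ acts injectively on $A/f_0A$. It therefore acts injectively on $K^*/f_0K^*\subseteq\Hom_A(K,A/f_0A)$, and by flatness on $Z/f_0Z$. Choose $z_0,z_1\in Z$ with $\theta(z_i)=f_i\,\id_K$. Then $f_1z_0=f_0z_1$, so $z_0=f_0z$ for some $z\in Z$. It follows that $\theta(z)=\id_K$, and $K$ is finitely generated.

Finally, $W(V)$ is not coherent when $V$ is perfect and its value group is nonzero and not isomorphic to $\mathbb R$ \cite[Theorem 1.2]{Kedlaya}. The value group of $\mathcal O_{\mathbb C_p^\flat}$ is $\mathbb Q$. Hence $\wgd(\Ainf)=3$.
\end{proof}

\begin{corollary}
If $2^{\aleph_0}=\aleph_n$ with $n$ finite, then $\gld(\Ainf)\leq n+4$.
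\end{corollary}
\begin{proof}
The ring $\Ainf$ has cardinality $2^{\aleph_0}$. If every ideal of a ring $R$ is generated by at most $\aleph_n$ elements, then $\gld(R)\leq\wgd(R)+n+1$ by \cite{Osofsky}.
\end{proof}

\section{A two-generated ideal attaining the bound}\label{sec:example}

\begin{proposition}\label{prop:four}
Let $\q$ be a nonzero nonmaximal idempotent prime such that $\q$ and $V_\q$ are countably generated $V$-modules. Let $J=(f_0,f_1)$ come from a cofinal sparse sequence in $T$. Then
\[
 \Tor_4^A(A/J,A/J)\cong\ker(B\ot_AB\longrightarrow B)\ne0.
\]
\end{proposition}
\begin{proof}
Lemma~\ref{lem:dual} gives an exact sequence
\[
 0\longrightarrow B\xrightarrow{\ \delta\ }A^2\longrightarrow A\longrightarrow A/J\longrightarrow0,
 \qquad\delta(c)=(cf_1,-cf_0).
\]
Dimension shifting in each variable yields
\[
 \Tor_4^A(A/J,A/J)\cong\Tor_2^A(A/J,B)\cong\ker(\delta\ot1:B\ot_AB\to B^2).
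\]
The last map sends $c\ot c'$ to $cc'(f_1,-f_0)$. Its kernel is therefore that of multiplication $B\ot_AB\to B$.

Suppose that multiplication were bijective. Reducing modulo $M$ would make $A(L)\ot_DA(L)\to A(L)$ bijective. After inverting the nonzero elements of $D$, the same would hold for $\kappa'\ot_\kappa\kappa'\to\kappa'$, where $\kappa=\Frac(D)$ and $\kappa'=\Frac A(L)$. This forces $\kappa'=\kappa$, contrary to Lemma~\ref{lem:fields} for $V/\q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iv)}]
A value group of finite rank $d$ embeds into $\mathbb R^d$ with the lexicographic order. Every subset of this ordered set has a countable coinitial subset, so every $V$-submodule of $F$ is countably generated. If $d\geq2$ and \eqref{eq:C} holds, Proposition~\ref{prop:four} applies to any nonzero nonmaximal prime.
\end{proof}

\begin{example}\label{ex:sharp}
Let $V_\Gamma$ be the valuation ring of the Hahn field $\mathbb F_p((z^\Gamma))$. Take $\Gamma=\mathbb Q\times\mathbb Q$, ordered lexicographically, and let $A$ be $V_\Gamma[[x]]$ or $W(V_\Gamma)$. Put
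\[
 f_0=\sum_{j\ \mathrm{even}}\bigl[z^{(3^{-j},0)}\bigr]\pi^{2^j-1},\qquad
 f_1=\sum_{j\ \mathrm{odd}}\bigl[z^{(3^{-j},0)}\bigr]\pi^{2^j-1}.
\]
Then $\fd_A\bigl(A/(f_0,f_1)\bigr)=\wgd(A)=4$.
\end{example}
\begin{proof}
The ring $V=V_\Gamma$ is perfect, so $\wgd(A)\leq4$. Let $\q$ consist of zero and the elements whose value has positive first coordinate. This prime is generated by the elements $z^{(3^{-j},0)}$, whose representatives in $A$ form a cofinal sparse sequence. Moreover $V_\q=V[z^{(0,-1)}]$. Proposition~\ref{prop:four} gives the lower bound.
\end{proof}

For $\Gamma=0$, $\mathbb Z$, $\mathbb Q$, $\mathbb Q\times\mathbb Q$, and $\mathbb Z\times\mathbb Z$, the ring $V_\Gamma[[x]]$ has weak global dimension $1$, $2$, $3$, $4$, and $\infty$, respectively. The third value uses the theorem of \cite{AW} that $V[[x]]$ is not coherent when the value group is a proper dense subgroup of $\mathbb R$. Thus the possible values of $\wgd(V[[x]])$ are exactly $1,2,3,4,\infty$.

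\begin{remark}
In infinite rank, Theorem~\ref{thm:main} still decides finiteness, and under \eqref{eq:C} the value is four whenever Proposition~\ref{prop:four} applies. We do not determine which of $2$, $3$, and $4$ occurs for the remaining valuation domains of infinite rank satisfying \eqref{eq:C}.
\end{remark}

\end{document}
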